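\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=(\alph*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Ds}{\mathsf D}
\newcommand{\s}{\mathfrak s}
\newcommand{\tb}{\mathbf t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
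\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}

\title{Locally finite extriangulated categories and hearts of intervals of $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the conflations of all locally finite extriangulated categories over a perfect field, without assuming an enhancement. The possible classes of conflations correspond bijectively to systems of meshes in the underlying additive category. Each class is that of an extension-closed subcategory of an algebraic triangulated category, so a negative first extension always exists. We deduce that such a category has the conflations of the heart of an interval of $t$-structures if and only if every morphism has a weak cokernel which is a deflation, and we give a similar criterion for extended hearts. The hypothesis on the field is sharp: over every imperfect field there is an extriangulated category with seven indecomposable objects and no linear negative first extension.
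\end{abstract}

\section{Introduction}

Torsion pairs in abelian categories and $t$-structures \cite{BBD} are two instances of the $s$-torsion pairs of Adachi, Enomoto and Tsukamoto \cite{AET}. These live in an extriangulated category \cite{NP} with a \emph{negative first extension}, a bifunctor $\E^{-1}$ which prolongs the long exact sequences to the left. The central examples are the hearts $\Hc_{[\tb_1,\tb_2]}$ of intervals of $t$-structures. Such a heart is abelian when $\tb_1=\Sigma\tb_2$ and quasi-abelian when $\Sigma\tb_2\le\tb_1$, and all abelian and quasi-abelian categories arise in this way \cite{R,S}. Argud\'in-Monroy, Mendoza and Parra \cite{AMP} studied longer intervals, above all the \emph{extended hearts} $\Hc_{[\Sigma^2\tb,\tb]}$ and their tilting objects.

Two questions lie underneath this theory. The first is which extriangulated categories have a negative first extension at all. One exists on each extension-closed subcategory of a triangulated category, and an embedding of this kind is available when a dg or $\infty$-categorical enhancement is given \cite{Ch,Kl}. For abstract extriangulated categories, Gorsky, Nakaoka and Palu \cite{GNP} point out the embedding problem and conjecture that balanced negative extensions exist. The second question is which extriangulated categories are hearts of intervals, that is, what replaces ``quasi-abelian'' when the interval is long.

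We answer both questions, at the level of conflations, for locally finite categories over a perfect field. This class contains all Hom-finite Krull--Schmidt categories with finitely many indecomposable objects. A \emph{mesh} in an additive category $\A$ is a sequence $A\to B\to C$ with the exactness properties of an almost split sequence. Our main result, Theorem \ref{thm:main}, has three parts. Any set of meshes with distinct left ends and distinct right ends is the set of almost split conflations of an extriangulated structure on $\A$. This set determines all the conflations. Finally, these conflations are always those of an extension-closed subcategory of an algebraic triangulated category. The theorem also covers many Hom-infinite categories, for instance those of finite Cohen--Macaulay type over a complete local algebra.

The paper is arranged as follows. Section 2 fixes the terminology. In Section 3 we recover the conflations from the meshes (Proposition \ref{prop:determine}). This uses ideas from the Auslander--Reiten theory of Iyama, Nakaoka and Palu \cite{INP} and from Enomoto's work on defects \cite{En1,En2}.

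In Section 4 we build a triangulated category from a system of meshes and prove the main theorem. Its closest predecessors treat the two extreme cases: Enomoto \cite{En1} classified the exact structures of finite type, and Amiot \cite{Am1}, Hanihara \cite{Ha} and Muro \cite{Mu} described the additive categories underlying finite triangulated categories. In \cite{INP}, valued translation quivers are realized as Auslander--Reiten quivers of extriangulated categories, whereas here the additive category itself is prescribed. Our model is a Verdier quotient in the manner of \cite{Am2}, formed from a dg category modelled on the dg Auslander algebras of Kalck and Yang \cite{KY}. Related dg algebras appear in the Auslander correspondences of Mochizuki \cite{Mo} and Tomonaga \cite{To}, which concern categories with a dg enhancement.

In Section 5 we show that a locally finite category is, in its model, the intersection of an aisle and a coaisle. This gives the intrinsic descriptions of hearts of intervals (Theorem \ref{thm:interval}) and of extended hearts (Theorem \ref{thm:extended}), and decides when an extended heart of finite type has an extended tilting object (Corollary \ref{cor:tilting}). In Section 6 we prove that the existence of linear negative first extensions in finite type characterizes perfect fields (Theorem \ref{thm:perfect}). The same construction over $\mathbb Z/p^2$ gives a category with no negative first extension whatsoever.

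One limitation should be kept in mind. Our model has the same conflations as the given category, but we do not claim that the two bifunctors $\E$ agree compatibly with their realizations. Already for pretriangulated categories, the connecting morphisms carry further information \cite{He,DM}. Torsion pairs, projective objects, the vanishing of $\E$ and the existence of a negative first extension depend only on the conflations.

\section{Preliminaries}

Let $\C=(\A,\E,\s)$ be an extriangulated category \cite[Def. 2.12]{NP}, with $\A$ essentially small. For $\delta\in\E(C,A)$, $a:A\to A'$ and $c:C'\to C$, we write $a\delta$ and $\delta c$ for the induced extensions. A conflation $A\xrightarrow{x}B\xrightarrow{y}C$ realizing $\delta$ gives exact sequences \cite[Cor. 3.12]{NP}
\begin{equation}\label{eq:les}
\begin{gathered}
\A(-,A)\to\A(-,B)\to\A(-,C)\to\E(-,A)\to\E(-,B),\\
\A(C,-)\to\A(B,-)\to\A(A,-)\to\E(C,-)\to\E(B,-).
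\end{gathered}
\end{equation}
The \textbf{defects} of $\delta$ are the functors
\[
\delta^*=\Coker\A(-,y)\subseteq\E(-,A),\qquad \delta_*=\Coker\A(x,-)\subseteq\E(C,-).
\]
Conflations are closed under isomorphisms and finite direct sums, and deflations are closed under composition. An extension-closed subcategory of a triangulated category is extriangulated; its conflations are the first two maps of the triangles whose three terms lie in it \cite[Rk. 2.18]{NP}.

Two extriangulated categories \textbf{have the same conflations} if there is an additive equivalence between them under which the conflations correspond. An object $X$ \textbf{has an $n$-fold suspension} if there are conflations $X_i\to0\to X_{i+1}$ for $0\le i<n$, with $X_0=X$. In an extension-closed subcategory of a triangulated category, this means that $\Sigma X,\dots,\Sigma^nX$ lie in the subcategory.

\subsection{Negative first extensions and hearts of intervals}

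\begin{defn}\cite[Def. 2.3]{AET}
A \textbf{negative first extension} on $\C$ is an additive bifunctor $\E^{-1}$ together with, for each $\delta\in\E(C,A)$, natural transformations $\delta^{-1}$ and $\delta_{-1}$ such that the sequences
\[
\begin{gathered}
\E^{-1}(-,A)\to\E^{-1}(-,B)\to\E^{-1}(-,C)\xrightarrow{\delta^{-1}}\A(-,A)\to\A(-,B),\\
\E^{-1}(C,-)\to\E^{-1}(B,-)\to\E^{-1}(A,-)\xrightarrow{\delta_{-1}}\A(C,-)\to\A(B,-)
\end{gathered}
\]
are exact for every conflation $A\to B\to C$ realizing $\delta$. If $\A$ is linear over a commutative ring $R$, we call it \textbf{$R$-linear} when $\E^{-1}$ is $R$-bilinear.
\end{defn}

\begin{rem}\label{rem:neg}
On an extension-closed subcategory of a triangulated category $\D$ one can take $\E^{-1}=\D(-,\Sigma^{-1}-)$. The definition asks for no compatibility between different extensions $\delta$. Hence a negative first extension passes to any extriangulated category with the same conflations.
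\end{rem}

We write a $t$-structure on $\D$ as an $s$-torsion pair $\tb=(\T,\F)$. Thus $\T$ and $\F$ are closed under isomorphisms, $\D(\T,\F)=0$, $\Sigma\T\subseteq\T$, and each object is the middle term of a triangle whose first term is in $\T$ and whose third term is in $\F$. Both classes are then closed under extensions, $\T$ is closed under cones and $\F$ under cocones. We put $\tb_1\le\tb_2$ if $\T_1\subseteq\T_2$. In that case the \textbf{heart of the interval} is $\Hc_{[\tb_1,\tb_2]}=\T_2\cap\F_1$. For $d\ge1$ we call $\Hc_{[\Sigma^d\tb,\tb]}$ the \textbf{$d$-extended heart} of $\tb$. It consists of the objects with cohomology in degrees $1-d,\dots,0$. The extended hearts of \cite{AMP} are the case $d=2$.

\subsection{Krull--Schmidt categories}

Let $k$ be a field and $\A$ a Krull--Schmidt $k$-category, with radical $\rad$ and a set $\ind\A$ of representatives of the indecomposable objects. For $X\in\ind\A$ we put $D_X=\End(X)/\rad(X,X)$. We denote by $S_X=\A(-,X)/\rad(-,X)$ and $S^X=\A(X,-)/\rad(X,-)$ the simple right and left modules.

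Every morphism $y:B\to C$ is isomorphic over $C$ to $(y_0,0):B_0\oplus B_1\to C$ with $y_0$ right minimal. Two right minimal morphisms which factor through each other are isomorphic over $C$. A \textbf{sink morphism} of $X\in\ind\A$ is a morphism $B\to X$ inducing a projective cover of $\rad(-,X)$. \textbf{Source morphisms} are defined dually.

\begin{defn}
The category $\A$ is \textbf{radically complete} if:
\begin{itemize}
\item[(R1)] for each $X\in\ind\A$, the algebra $D_X$ is finite-dimensional, $X$ has a sink morphism admitting a weak kernel, and $X$ has a source morphism admitting a weak cokernel;
\item[(R2)] $\A(X,Y)=\varprojlim_n\A(X,Y)/\rad^n(X,Y)$ for all $X$ and $Y$.
\end{itemize}
It is \textbf{locally finite} if it is Hom-finite and all the functors $\A(-,X)$ and $\A(X,-)$ have finite length. It is of \textbf{finite type} if it is Hom-finite and $\ind\A$ is finite. An extriangulated structure on $\A$ is \textbf{admissible} if $\E$ is $k$-bilinear and all its defects have finite length.
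\end{defn}

Finite type implies locally finite. A locally finite category is radically complete, and every $k$-bilinear extriangulated structure on it is admissible; we call the result a \textbf{locally finite extriangulated $k$-category}. Another radically complete category is that of finitely generated projective modules over a module-finite algebra over a complete noetherian local $k$-algebra whose residue field is finite over $k$.

Under (R1), each $X\in\ind\A$ has sequences
\[
\sigma_X:\ A_X\to B_X\to X,\qquad \sigma^X:\ X\to B^X\to C^X,
\]
which give the first three terms of the minimal projective resolutions of $S_X$ and $S^X$. They are unique up to isomorphism.

\section{Meshes and conflations}

Throughout this section $\A$ is radically complete. We show that the conflations of an admissible structure can be read off from its almost split conflations. The following notion is a variant of Iyama's $\tau$-sequences \cite{Iy}.

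\begin{defn}
A \textbf{mesh} is a sequence $A\xrightarrow{x}B\xrightarrow{y}C$, with $A$ and $C$ indecomposable, which induces exact sequences
\[
\A(-,A)\to\A(-,B)\to\rad(-,C)\to0,\qquad \A(C,-)\to\A(B,-)\to\rad(A,-)\to0.
\]
If $B=0$, the mesh is \textbf{degenerate}, and we require in addition that $D_A\cong D_C$ as $k$-algebras. A \textbf{mesh system} is a set $M$ of isomorphism classes of meshes with pairwise non-isomorphic left ends and pairwise non-isomorphic right ends.
\end{defn}

For a mesh system $M$, let $\Sc_M$ be the category of right modules of finite length whose composition factors are of the form $S_C$, with $C$ a right end in $M$. Define $\Sc^M$ in the same way, using left modules and left ends.

\begin{lem}\label{lem:minimal}
A non-degenerate mesh $A\xrightarrow{x}B\xrightarrow{y}C$ is isomorphic to $\sigma_C$ and to $\sigma^A$.
\end{lem}

\begin{proof}
The inclusion of a summand of $B$ killed by $y$ factors through the radical morphism $x$, so that summand is zero. Hence $y$ is right minimal. If $x=0$, then $1_B$ factors through the radical morphism $y$, and $B=0$. So $x\ne0$, and $x$ is right minimal because $\End(A)$ is local. The second assertion is dual.
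\end{proof}

For an admissible structure $\C=(\A,\E,\s)$, let $M(\C)$ be the set of isomorphism classes of meshes which are conflations.

\begin{prop}\label{prop:AR}
The set $M(\C)$ is a mesh system. Its right ends are the non-projective indecomposable objects, and its left ends are the non-injective ones.
\end{prop}

\begin{proof}
By duality, it suffices to consider right ends. A mesh does not split, so its right end is not projective. Conversely, let $C$ be indecomposable and $0\ne\delta\in\E(C,A')$. The functor $\delta_*$ has a simple subfunctor, generated by some $\theta\in\E(C,A)$ with $A$ indecomposable. Let $A\xrightarrow{x}B\xrightarrow{y}C$ realize $\theta$. By \eqref{eq:les}, the second sequence in the definition of a mesh is exact.

Suppose that $f:X\to C$ is radical and $\theta f\ne0$. The inflation of $\theta f$ is not a split monomorphism, so it is radical and factors through $x$. By (ET3), there is $h:C\to X$ with $\theta=\theta fh$. Since $1-fh$ is invertible, this gives $\theta=0$, which is absurd. Hence the kernel of $\A(-,C)\to\E(-,A)$ is $\rad(-,C)$, and the first sequence is exact too. If $B=0$, then \eqref{eq:les} shows that $a\mapsto a\theta$ and $c\mapsto\theta c$ are bijections $D_A\to\E(C,A)\leftarrow D_C$. They give an isomorphism $D_A\cong D_C$ of $k$-algebras. Thus $\theta$ is realized by a mesh.

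Let $\theta'\in\E(C,A')$ be realized by a second mesh. Then $y$ factors through its deflation, so (ET3)$^{\rm op}$ gives $a:A\to A'$ with $a\theta=\theta'$. As $\theta'\ne0$, the morphism $a$ is not radical, hence it is invertible. The two meshes are therefore isomorphic \cite[Cor. 3.6]{NP}.
\end{proof}

\begin{prop}\label{prop:deflation}
Let $M=M(\C)$. A morphism $y:B\to C$ is a deflation if and only if $F=\Coker\A(-,y)$ lies in $\Sc_M$.
\end{prop}

\begin{proof}
A defect $\delta^*$ has finite length and vanishes on projective objects. So it lies in $\Sc_M$ by Proposition \ref{prop:AR}.

For the converse we first check that $y$ is a deflation whenever $(y,0):B\oplus Q\to C$ is one. Split conflations can be added to $y$, so we may assume that $y$ is right minimal. Let $K\to B\oplus Q\to C$ realize $\delta$. The inclusion of $Q$ factors through $K$. Hence the component $K\to Q$ is a split epimorphism, and it kills $\delta$. Write $K=K'\oplus Q$. Then $\delta$ is the direct sum of an extension $\delta'\in\E(C,K')$ and the zero extension in $\E(0,Q)$. If $y':B'\to C$ is the deflation of $\delta'$, then $(y',0)$ and $(y,0)$ are isomorphic over $C$. So $y$ is the right minimal part of $y'$, and $B'\cong B$ by the Krull--Schmidt theorem. Thus $y\cong y'$ is a deflation.

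Now let $F\in\Sc_M$, and argue by induction on its length. If $F=0$, then $y$ is a split epimorphism. Otherwise choose a simple quotient $F\to S_Z$ and lift the composite $\A(-,C)\to S_Z$ to $r:C\to Z$. Let $\theta$ be an extension realized by the mesh ending in $Z$, and let $A_1\xrightarrow{x_1}C_1\xrightarrow{y_1}C$ realize $\theta r$. The image of $\A(-,y_1)$ is the kernel of $\A(-,C)\to S_Z$. In particular, $y=y_1y_2$ for some $y_2$. Put $y_3=(y_2,x_1):B\oplus A_1\to C_1$. Then
\[
\Coker\A(-,y_3)\cong\operatorname{Im}\A(-,y_1)/\operatorname{Im}\A(-,y)=\operatorname{Ker}(F\to S_Z).
\]
By induction $y_3$ is a deflation. So is $y_1y_3=(y,0)$, and hence so is $y$.
\end{proof}

\begin{prop}\label{prop:determine}
Let $\C$ and $\C'$ be admissible structures on $\A$. Every conflation of $\C$ is a conflation of $\C'$ if and only if $M(\C)\subseteq M(\C')$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Let $A\xrightarrow{x}B\xrightarrow{y}C$ realize $\delta$ in $\C$. We claim that, for $X\in\ind\A$,
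\begin{equation}\label{eq:count}
\dim_k\Hom(\delta_*,S^X)=
\begin{cases}
\dim_k\Hom(S_Z,\delta^*)&\text{if $M(\C)$ contains a mesh from $X$ to $Z$,}\\
0&\text{if $X$ is not a left end in $M(\C)$.}
\end{cases}
\end{equation}
In the second case $X$ is injective, so $\delta_*(X)=0$. In the first case let the mesh $X\to B'\xrightarrow{y'}Z$ realize $\theta$, so that $\theta^*=S_Z$ and $\theta_*=S^X$. By Yoneda's lemma and \eqref{eq:les},
\begin{align*}
\Hom(\theta^*,\delta^*)&=\{\eta\in\delta^*(Z):\eta y'=0\}=\delta^*(Z)\cap\theta_*(A),\\
\Hom(\delta_*,\theta_*)&=\{\eta\in\theta_*(A):x\eta=0\}=\theta_*(A)\cap\delta^*(Z),
\end{align*}
where both intersections are taken in $\E(Z,A)$. This proves the claim.

Suppose that $M(\C)\subseteq M(\C')$. By Proposition \ref{prop:deflation}, $\C'$ has a conflation $A'\xrightarrow{x'}B\xrightarrow{y}C$, realizing some $\delta'$. Both $x$ and $x'$ are weak kernels of $y$. So we may write
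\[
x=(x_0,0):A_0\oplus A_1\to B,\qquad x'=(x_0,0):A_0\oplus A_1'\to B,
\]
with the same right minimal $x_0$. Then $\delta_*=G\oplus\A(A_1,-)$ and $\delta'_*=G\oplus\A(A_1',-)$, where $G=\Coker\A(x_0,-)$. The right-hand side of \eqref{eq:count} is the same for $\C$ and $\C'$, because $\Hom(S_Z,\delta^*)=0$ when $Z$ ends a mesh in $M(\C')\setminus M(\C)$. Hence $A_1$ and $A_1'$ contain each $X$ with the same multiplicity, and the two sequences are isomorphic.
\end{proof}

\section{The triangulated model of a mesh system}

In this section $k$ is perfect, $\A$ is radically complete and $M$ is a mesh system. We construct a triangulated category in which the meshes of $M$ become triangles.

\subsection{A dg category with three-term resolutions}

Let $S$ be the family $(D_X)_{X\in\ind\A}$. An $S$-bimodule $V$ is a family of $D_X$-$D_W$-bimodules $V(W,X)$ on which $k$ acts centrally. Since $k$ is perfect, each $D_X$ is separable. Hence surjections of $S$-bimodules split, and by (R2) we can lift $D_X$ to a subalgebra of $\End(X)$.

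Let $V$ be a graded $S$-bimodule such that $\bigoplus_WV(W,X)$ and $\bigoplus_WV(X,W)$ are finite-dimensional for each $X$. Its completed tensor category $\widehat T(V)$ has object set $\ind\A$, and its morphisms $W\to X$ of degree $n$ form the space $\prod_{m\ge0}V^{\otimes_Sm}(W,X)^n$.

Put $V_1=\rad/\rad^2$. A bimodule section $V_1\to\rad$ gives a functor $\widehat T(V_1)\to\A$, which is full by (R2). Let $\I$ be its kernel and $\J$ the ideal of tensors of positive length. Put $V_2'=\I/(\J\I+\I\J)$, and choose a bimodule section $d:V_2'\to\I$.

As $\J(-,X)=V_1(-,X)\otimes_S\widehat T(V_1)$, the kernel of the projective cover $V_1(-,X)\otimes_S\A\to\rad(-,X)$ is $(\I/\J\I)(-,X)$. This module is finitely generated by (R1), and its top is $V_2'(-,X)$. Therefore $V_2'(-,X)$ is finite-dimensional, and
\begin{equation}\label{eq:BK}
V_2'(-,X)\otimes_S\A\xrightarrow{d}V_1(-,X)\otimes_S\A\to\A(-,X)
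\end{equation}
is isomorphic to $\A(-,\sigma_X)$. The same holds for left modules and $\sigma^X$, with the same $V_1$, $V_2'$ and $d$. This is the familiar beginning of the minimal resolution, compare \cite{BK}.

For each degenerate mesh $A\to0\to C$ in $M$, use an isomorphism $D_A\cong D_C$ to form a bimodule $V_2''(A,C)=D_Ch=hD_A$ which is one-dimensional on both sides. Let $V_2''$ be zero elsewhere, put $V_2=V_2'\oplus V_2''$, and extend $d$ by zero on $V_2''$. Define the dg category
\[
\B=\widehat T(V_1\oplus V_2),\qquad \deg V_1=0,\quad\deg V_2=-1,
\]
whose differential is the continuous derivation which vanishes on $V_1$ and is $d$ on $V_2$. It is concentrated in non-positive degrees.

The image of $\B^{-1}\to\B^0$ lies in the closed ideal $\I$. Conversely, $\I=dV_2'+V_1\I+\I V_1$. Iterating this formula expresses any element of $\I$ as the differential of a convergent series in $\B^{-1}$. Hence $H^0\B$ is the full subcategory of $\A$ on $\ind\A$.

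We use the basic theory of dg modules \cite{Ke}. The derived category $\Ds(\B)$ has its standard $t$-structure $(\Ds^{\le0},\Ds^{\ge1})$, whose heart is the category of right $\A$-modules. Write $P_X=\B(-,X)$ and $P^X=\B(X,-)$, and extend this notation to direct sums. Then $X\mapsto P_X$ identifies $\A$ with a full subcategory of the perfect derived category $\per\B$. The functor $(-)^*=\mathbf R\!\Hom(-,\B)$ is a duality between $\per\B$ and $\per\B^{\rm op}$, and $P_X^*=P^X$.

For $X\in\ind\A$, let $\rho_X$ be the mesh of $M$ ending in $X$ if there is one, and $\sigma_X$ otherwise. Define $\rho^X$ dually.

\begin{lem}\label{lem:resolution}
Let $\rho_X$ be $A\to B\to X$. There are triangles
\[
P_A\to P_B\to Y\to\Sigma P_A,\qquad Y\to P_X\to S_X\to\Sigma Y
\]
such that $P_A\to P_B$ and $P_B\to Y\to P_X$ are the morphisms of $\rho_X$. In particular, $S_X$ is perfect. Moreover, $S_X\otimes^{\mathbf L}_\B\A$ is the complex $\A(-,\rho_X)$, placed in degrees $-2,-1,0$. The dual statements hold for $S^X$ and $\rho^X$.
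\end{lem}

\begin{proof}
The kernel $Y$ of $P_X\to S_X$ is $(V_1\oplus V_2)(-,X)\otimes_S\B$ as a graded module. It has the dg submodule $V_1(-,X)\otimes_S\B$, with quotient $V_2(-,X)\otimes_S\B$, and the connecting morphism is induced by $d$. If $X$ does not end a degenerate mesh of $M$, then $V_2(-,X)=V_2'(-,X)$, and the assertions follow from \eqref{eq:BK} and Lemma \ref{lem:minimal}. If $X$ ends a degenerate mesh $A\to0\to X$ of $M$, then $V_1(-,X)$ and $V_2'(-,X)$ vanish, and $Y=hP_A\cong\Sigma P_A$.
\end{proof}

\begin{lem}\label{lem:duality}
For each mesh $A\to B\to C$ in $M$, we have $\Sigma^2(S_C)^*\cong S^A$.
\end{lem}

\begin{proof}
Suppose first that $B=0$. Then $S_C$ is the cone of $h:\Sigma P_A\to P_C$, and $S^A$ is the cone of $h:\Sigma P^C\to P^A$. The assertion follows.

Let $B\ne0$ and put $Z=\Sigma^2(S_C)^*$. By Lemma \ref{lem:resolution}, $Z$ is an iterated extension of $P^A$, $\Sigma P^B$ and $\Sigma^2P^C$. Hence $Z\in\Ds^{\le0}$, and $H^0Z$ is the cokernel $S^A$ of $\A(B,-)\to\A(A,-)$. Let $\varphi:Z\to S^A$ be the truncation morphism.

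The complex $\A\otimes^{\mathbf L}_\B Z$ is $\A(C,-)\to\A(B,-)\to\A(A,-)$, and $\A\otimes^{\mathbf L}_\B S^A$ is $\A(\rho^A,-)$. By Lemma \ref{lem:minimal}, both consist of the first three terms of a minimal projective resolution of $S^A$. The morphism $\A\otimes^{\mathbf L}_\B\varphi$ is represented by a chain map which is invertible on $H^0$. By uniqueness of projective covers, this chain map is invertible in each degree.

The cone of $\varphi$ is bounded above, and $\A\otimes^{\mathbf L}_\B-$ preserves the highest non-zero cohomology of such an object. So the cone is zero.
\end{proof}

\subsection{The Verdier quotient}

Let $\N\subseteq\Ds(\B)$ consist of the objects with bounded cohomology lying in $\Sc_M$. Define $\N'\subseteq\Ds(\B^{\rm op})$ likewise from $\Sc^M$. These are thick subcategories closed under the standard truncations, and they consist of perfect objects by Lemma \ref{lem:resolution}. By Lemma \ref{lem:duality} and induction on length, $\Sigma^2(-)^*$ is a duality between $\Sc_M$ and $\Sc^M$. Consequently $(-)^*$ exchanges $\N$ and $\N'$, and for $N$ in either of them
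\begin{equation}\label{eq:degrees}
N\in\Ds^{\le n}\iff N^*\in\Ds^{\ge2-n}.
\end{equation}

The \textbf{model} of $M$ is the Verdier quotient
\[
\D_M=\per\B/\N,
\]
an algebraic triangulated $k$-category. Each $H^n$ induces a cohomological functor from $\D_M$ to the Serre quotient of the category of right $\A$-modules by $\Sc_M$. The same holds for $H^n((-)^*)$ and $\Sc^M$. Hence the classes
\begin{align*}
\T_2&=\{X\in\D_M: H^n(X)\in\Sc_M\text{ for all }n\ge1\},\\
\F_1&=\{X\in\D_M: H^n(X^*)\in\Sc^M\text{ for all }n\ge1\}
\end{align*}
are closed under isomorphisms and extensions in $\D_M$. Perfect objects are bounded above. So, for $X\in\T_2$, the object $\tau^{\ge1}X$ lies in $\N$, and $\tau^{\le0}X\to X$ is invertible in $\D_M$.

\begin{prop}\label{prop:model}
The functor $\A\to\D_M$, $X\mapsto P_X$, is fully faithful, and its essential image is $\T_2\cap\F_1$.
\end{prop}

\begin{proof}
Let $P,P'$ lie in $\A\subseteq\per\B$. Any morphism $P\to N$ with $N\in\N$ factors through $\tau^{\le0}N$. By \eqref{eq:degrees}, there is no non-zero morphism from $\N\cap\Ds^{\le1}$ to $P'$. Hence a morphism $P\to P'$ which factors through $\N$ is zero, and the functor is faithful.

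A morphism $P\to P'$ in $\D_M$ is a roof $P\leftarrow Y\xrightarrow{f}P'$, where $Y\to P$ has cone $N\in\N$. After refining the roof, we may assume $N\in\Ds^{\le0}$. Then $f$ vanishes on $\Sigma^{-1}N\in\N\cap\Ds^{\le1}$, so it extends to $P$. Thus the functor is full.

Clearly $P\in\T_2\cap\F_1$. Conversely, let $X\in\T_2\cap\F_1$. We may assume $X\in\Ds^{\le0}$. The object $N=\tau^{\ge1}(X^*)$ lies in $\N'$. Put $Z=(\tau^{\le0}(X^*))^*$. There is a triangle
\[
N^*\to X\to Z\to\Sigma N^*,
\]
and $\Sigma N^*\in\N\cap\Ds^{\le0}$ by \eqref{eq:degrees}. So $X\cong Z$ in $\D_M$, and both $Z$ and $Z^*$ lie in $\Ds^{\le0}$.

Choose a morphism from a coproduct of representable modules to $Z$ which is surjective on $H^0$. Its cone $L$ lies in $\Ds^{\le-1}$, so $\Hom(Z,L)=H^0(L\otimes^{\mathbf L}_\B Z^*)=0$. Hence $Z$ is a summand of that coproduct. By compactness it is a summand of a finite subcoproduct. As idempotents split in $\A$, we get $Z\in\A$.
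\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be a perfect field and $\A$ a radically complete $k$-category, for example a locally finite one.
\begin{enumerate}
\item For each mesh system $M$, the category $\A$ is equivalent to an extension-closed subcategory of $\D_M$. The induced extriangulated structure is admissible and has mesh system $M$.
\item The assignment $\C\mapsto M(\C)$ induces an isomorphism between the poset of classes of conflations of admissible structures on $\A$ and the poset of mesh systems, both ordered by inclusion.
\item Every admissible structure on $\A$ has the same conflations as an extension-closed subcategory of an algebraic triangulated $k$-category. In particular, it has a $k$-linear negative first extension.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The first assertion follows from Proposition \ref{prop:model}. Let $A\xrightarrow{x}B\xrightarrow{y}C$ be a conflation of the induced structure. Modulo $\Sc_M$, the sequence $H^0P_B\to H^0P_C\to H^1P_A=0$ is exact. Hence $\Coker\A(-,y)\in\Sc_M$, and dually $\Coker\A(x,-)\in\Sc^M$. So the structure is admissible, and every mesh which is a conflation ends in a right end of $M$.

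If $C$ is a right end of $M$, then $S_C$ vanishes in $\D_M$. Lemma \ref{lem:resolution} then shows that the mesh $\rho_C$ is a conflation. By Proposition \ref{prop:AR} there is no other mesh ending in $C$ among the conflations. Thus the mesh system is $M$.

(b) This follows from (a) and Propositions \ref{prop:AR} and \ref{prop:determine}.

(c) By (a) and Proposition \ref{prop:determine}, an admissible structure $\C$ has the same conflations as the image of $\A$ in $\D_{M(\C)}$. Now apply Remark \ref{rem:neg}.
\end{proof}

\begin{cor}
Let $k$ and $\A$ be as in Theorem \ref{thm:main}. There is an admissible structure on $\A$ for which every non-degenerate mesh is a conflation. If $\A$ has no degenerate mesh, then this structure contains the conflations of every other admissible structure, and the classes of conflations form the Boolean lattice of all sets of isomorphism classes of meshes.
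\end{cor}

\begin{proof}
By Lemma \ref{lem:minimal}, the non-degenerate meshes form a mesh system.
\end{proof}

In particular, a radically complete $\tau$-category in the sense of \cite{Iy} over a perfect field is an extension-closed subcategory of an algebraic triangulated category, in which its $\tau$-sequences with three non-zero terms extend to triangles.

\section{Hearts of intervals}

Let $k$ be perfect and $\C=(\A,\E,\s)$ a locally finite extriangulated $k$-category. We put $M=M(\C)$ and identify $\A$ with $\T_2\cap\F_1\subseteq\D_M$. Our goal is to decide, in terms of conflations alone, whether $\C$ is a heart.

Let $\F_2$ be the closure in $\D_M$, under extensions and isomorphisms, of the objects $\Sigma^{-n}S_X$ with $n\ge1$ and $X\in\ind\A$. Let $\T_1$ be the corresponding closure of the objects $\Sigma^n(S^X)^*$ with $n\ge1$.

\begin{prop}\label{prop:twot}
The pairs $\tb_1=(\T_1,\F_1)$ and $\tb_2=(\T_2,\F_2)$ are $t$-structures on $\D_M$. Thus $\C$ has the conflations of the intersection of an aisle and a coaisle.
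\end{prop}

\begin{proof}
By duality, it suffices to treat $\tb_2$. Let $X$ be perfect. Its highest non-zero cohomology is also that of $X\otimes^{\mathbf L}_\B\A$, so it has finite length. This module is perfect by Lemma \ref{lem:resolution}. By induction, all the cohomology modules of $X$ have finite length and all its truncations are perfect. So $\tau^{\le0}X\to X\to\tau^{\ge1}X$ gives a triangle with outer terms in $\T_2$ and $\F_2$.

Let $X\in\T_2$ and $n\ge1$. A morphism $X\to\Sigma^{-n}S_W$ in $\D_M$ is a roof $X\leftarrow X'\to\Sigma^{-n}S_W$ with $X'\in\T_2$. We may replace $X'$ by $\tau^{\le0}X'$, and then the second map is zero. Hence $\D_M(\T_2,\F_2)=0$. Finally, $\Sigma\T_2\subseteq\T_2$.
\end{proof}

\begin{thm}\label{thm:interval}
For a locally finite extriangulated category $\C$ over a perfect field, the following conditions are equivalent.
\begin{enumerate}
\item $\C$ has the same conflations as the heart of an interval of $t$-structures on some triangulated category.
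\item Every morphism has a weak cokernel which is a deflation.
\item Every morphism has a weak kernel which is an inflation.
\item The source morphism of each indecomposable injective object has a weak cokernel which is a deflation.
\item $\tb_1\le\tb_2$, so that $\C$ has the same conflations as the heart $\Hc_{[\tb_1,\tb_2]}$ in the algebraic triangulated category $\D_M$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) We follow the construction of cokernels in \cite[Sect. 3]{AMP}. Let $(\T,\F)\le(\T',\F')$ be $t$-structures, and let $f:X\to Y$ be a morphism in $\Hc=\T'\cap\F$. Its cone $Z$ lies in $\T'$. Take a triangle $T\to Z\to F\to\Sigma T$ with $T\in\T$ and $F\in\F$. Then $F\in\Hc$. The composite $c:Y\to Z\to F$ is a weak cokernel of $f$ in $\Hc$, because there is no non-zero morphism from $T$ to $\Hc$. The cocone of $c$ lies in $\F$. By the octahedral axiom it is an extension of $T$ by $X$, so it also lies in $\T'$. Hence $c$ is a deflation.

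(b)$\Rightarrow$(d) and (e)$\Rightarrow$(a) are clear.

(d)$\Rightarrow$(e) We have to show that $\Sigma(S^X)^*\in\T_2$ for all $X\in\ind\A$. If $X$ is not injective, then $(S^X)^*\in\N$. Let $X$ be injective, so that $\rho^X$ is $\sigma^X:X\to B^X\xrightarrow{c}C^X$. By Lemma \ref{lem:resolution}, $(S^X)^*$ lies in $\Ds^{\le2}$ and has $H^2=\Coker\A(-,c)$. The morphism $c$ is the left minimal part of any weak cokernel $c'$ of the source morphism. So $\Coker\A(-,c)$ is a summand of $\Coker\A(-,c')$. By (d) and Proposition \ref{prop:deflation}, it lies in $\Sc_M$, as required.

Condition (a) is self-dual, so it is also equivalent to (c).
\end{proof}

In an exact category, deflations are epimorphisms and inflations are monomorphisms. Conditions (b) and (c) then say that the category is quasi-abelian, with all kernel-cokernel pairs as conflations. So, in the locally finite case, Theorem \ref{thm:interval} extends the results of Rump and Schneiders to intervals of any length.

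\begin{thm}\label{thm:extended}
Let $\C$ be a locally finite extriangulated category over a perfect field, and let $d\ge1$. Then $\C$ has the same conflations as a $d$-extended heart if and only if the following two conditions hold.
\begin{enumerate}
\item The sink morphism of each indecomposable projective object is a monomorphism and an inflation, and its cone has a $(d-1)$-fold suspension.
\item No non-zero object has a $d$-fold suspension.
\end{enumerate}
In that case $\tb_1=\Sigma^d\tb_2$, and $\C$ has the conflations of the $d$-extended heart of $\tb_2$ in $\D_M$.
\end{thm}

\begin{proof}
Suppose that $\C$ is the $d$-extended heart of a $t$-structure with heart $\Hc$ and cohomology functor $H^0$. Condition (b) is clear. A morphism of $\C$ is a deflation as soon as $H^0$ sends it to an epimorphism. The subobjects of $Y\in\Hc$ give distinct subfunctors of $\A(-,Y)$, so $\Hc$ is a length category.

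Let $P$ be indecomposable and projective. Then $H^0P\ne0$, since otherwise $\Sigma^{-1}P\to0\to P$ would be a non-split conflation. A simple quotient $L$ of $H^0P$ gives a conflation $Q\xrightarrow{x}P\xrightarrow{p}L$ with $p\ne0$. The morphism $x$ is a monomorphism in $\C$, because there is no non-zero morphism from $\C$ to $\Sigma^{-1}L$.

Let $f:X\to P$ be radical. If $pf\ne0$, then $pf$ is a deflation, so $p=pfg$ for some $g:P\to X$. This is impossible, as $1-fg$ is invertible. Hence $f$ factors through $x$. Since $x$ is not a split epimorphism, it is the sink morphism of $P$. Its cone $L$ has a $(d-1)$-fold suspension, and (a) follows.

Conversely, assume (a) and (b). If $X\in\ind\A$ is not projective, then $S_X=0$ in $\D_M$. If $P\in\ind\A$ is projective, then $\rho_P=\sigma_P$ has first term zero by (a). By Lemma \ref{lem:resolution}, $S_P$ is then the cone in $\D_M$ of the sink morphism of $P$. So (a) gives $\Sigma^{d-1}S_P\in\A\subseteq\F_1$. As $\F_1$ is closed under extensions and $\Sigma^{-1}$, we obtain $\Sigma^d\F_2\subseteq\F_1$.

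Now let $X\in\F_1$, and take a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\Sigma^d\T_2$ and $X''\in\Sigma^d\F_2$. Then $X'\in\F_1$, since $\F_1$ is closed under cocones. Hence $\Sigma^{-i}X'\in\T_2\cap\F_1=\A$ for $0\le i\le d$. By (b), $X'=0$. Therefore $\F_1=\Sigma^d\F_2$.
\end{proof}

For the next result we recall the description of extended tilting objects in \cite[Sect. 5.4]{AMP}, in our indexing. Let $\C$ be the $2$-extended heart of a $t$-structure with heart $\Hc$. An object $V$ is extended tilting in $\C$ if and only if $V$ is a projective generator of $\Sigma\Hc$ and every object of $\C$ is the cone of a morphism in $\Hc$.

\begin{cor}\label{cor:tilting}
Let $\C$ be a $2$-extended heart of finite type in a triangulated $k$-category, and let $P$ be the direct sum of its indecomposable projective objects. Then $\C$ has an extended tilting object if and only if $P$ has a $1$-fold suspension. In that case $\Sigma P$ is extended tilting.
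\end{cor}

\begin{proof}
An object of $\C$ has a $1$-fold suspension exactly when it lies in $\Hc$. If there is an extended tilting object, then there is a conflation $H_1\to H_0\to P$ with $H_0,H_1\in\Hc$. It splits, so $P\in\Hc$.

Conversely, let $P\in\Hc$ and $X\in\C$. Choose $y:P^n\to X$ such that $\A(P,y)$ is surjective. By Proposition \ref{prop:deflation}, there is a conflation $K\to P^n\xrightarrow{y}X$. Its cohomology sequence shows that $K\in\Hc$, and that $y$ is an epimorphism in $\Hc$ when $X\in\Hc$. So $X$ is the cone of a morphism in $\Hc$, and $P$ is a projective generator of $\Hc$.
\end{proof}

\begin{example}
Let $\A$ be the category of finite-dimensional representations of the quiver $\bullet\to\bullet$, with almost split sequence $X\to Y\to Z$. Its meshes are this sequence and $Z\to0\to X$. By Theorem \ref{thm:main}, $\A$ carries exactly four classes of conflations of $k$-bilinear extriangulated structures.

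Consider the largest one. Its only indecomposable projective object is $Y$. The sink morphism $X\to Y$ is a monic inflation whose cone $Z$ has suspension $X$. By the dual of Proposition \ref{prop:deflation}, only direct sums of copies of $Z$ have a suspension. So this is a $2$-extended heart by Theorem \ref{thm:extended}, and it has no extended tilting object by Corollary \ref{cor:tilting}.
\end{example}

\section{Categories without a negative first extension}

We now show that the hypothesis on the field is necessary. The first step goes in the opposite direction to the ideal quotients of Fang, Gorsky, Palu, Plamondon and Pressland \cite[Thm. A]{FGPPP}.

\begin{lem}\label{lem:squarezero}
Let $(\A_0,\E,\s_0)$ be extriangulated. Let $\pi:\A\to\A_0$ be a full additive functor which is the identity on objects and whose kernel $J$ satisfies $J^2=0$. Suppose that each conflation $X\to Y\to Z$ of $\A_0$ induces exact sequences
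\[
J(-,X)\to J(-,Y)\to J(-,Z)\to0,\qquad J(Z,-)\to J(Y,-)\to J(X,-)\to0.
\]
Then $\A$ is extriangulated with the same bifunctor $\E$. An extension $\delta$ is realized by the pairs $(x,y)$ such that $yx=0$ and $(\pi x,\pi y)$ realizes $\delta$.
\end{lem}

\begin{proof}
Call such a pair a lift. Lifts exist, even with a prescribed first map $x$. Indeed, for any preimage $y$ of the deflation we have $yx=zx$ with $z\in J$, and we replace $y$ by $y-z$. Let $(x,y)$ and $(x',y')$ be lifts.

(ET3). Suppose that $bx=x'a$ and that $\bar c$ completes $(\pi a,\pi b)$ in $\A_0$. Choose a preimage $c$ of $\bar c$. The morphism $cy-y'b\in J$ vanishes on $x$, so it equals $zy$ with $z\in J$. Then $c-z$ completes $(a,b)$.

(ET2). Suppose that $(\pi a,\bar b,\pi c)$ is a morphism of conflations. We can choose a preimage $b$ of $\bar b$ with $bx=x'a$, because $J(x,-)$ is surjective. As before, $cy-y'b=zy$ with $z\in J$. Write $z=y'z'$ with $z'\in J$. Then $b+z'y$ makes both squares commute. Since $\pi$ reflects isomorphisms, the case $a=1$, $c=1$ shows that the lifts for a fixed $\delta$ form one equivalence class. This realization is clearly additive.

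(ET4). Let $A\xrightarrow{f}B\xrightarrow{f'}D$ and $B\xrightarrow{g}C\xrightarrow{g'}F$ be lifts, and apply (ET4) in $\A_0$. Lift the resulting conflation $A\to C\to E$ to a pair $(gf,h')$. As in the proof of (ET3), the morphisms $D\to E$ and $E\to F$ have preimages $u$ and $v$ with $uf'=h'g$ and $vh'=g'$. It remains to arrange $vu=0$.

We have $vu\in J$ and $vuf'=g'g=0$. Since $\pi u$ is an inflation, $vu=z_1u$ with $z_1\in J$. Then $z_1h'g=z_1uf'=0$, so $z_1h'=z_2g'=z_2vh'$ with $z_2\in J$. Put $z=z_1-z_2v$. Then $zh'=0$, and $zu=vu$ because $J^2=0$. So $v-z$ has all the required properties. The conditions on the extensions are inherited from $\A_0$.

The remaining axioms are dual.
\end{proof}

Let $K$ be a field. Consider the $K$-category with four objects $W,A,I,P$, generated by
\[
j:W\to I,\qquad e:W\to A,\qquad i:A\to P,\qquad\text{with }ie=0.
\]
In the bounded homotopy category of its additive closure, let $\C_0$ consist of the objects isomorphic to complexes $X$ in degrees $-1,0$ with $\Hom(X,\Sigma I)=0=\Hom(X,\Sigma P)$. This subcategory is closed under extensions.

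Take $X\in\C_0$ with radical differential. The two conditions say that $X^{-1}$ has only summands $W$ and $A$, and that the matrices of the $j$-components and of the $i$-components of the differential are injective. By linear algebra, $\C_0$ has seven indecomposable objects:
\[
W,\ A,\ I,\ P,\qquad U=(W\xrightarrow{j}I),\qquad C=(A\xrightarrow{i}P),\qquad (W\xrightarrow{(j,e)}I\oplus A).
\]
There are conflations
\[
W\xrightarrow{j}I\xrightarrow{q}U,\qquad A\xrightarrow{i}P\xrightarrow{r}C.
\]
The objects $W,A,I,P$ are projective and $I,P$ are injective. The object $U$ is injective too, because $\Hom(X,\Sigma^2W)=0$ for $X\in\C_0$.

Let $J$ be the $K$-linear $\C_0$-bimodule with generators and relations
\[
a\in J(I,W),\qquad w\in J(U,A),\qquad ja=0,\qquad ea=wq.
\]
It is the cokernel of a map between sums of bimodules $\C_0(Q,-)\otimes_K\C_0(-,Q')$ with $Q$ projective and $Q'$ injective. So it has the exactness properties required in Lemma \ref{lem:squarezero}. We need the following values.
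\begin{itemize}
\item As $\C_0(W,U)=0$, the space $J(W,Y)$ is spanned by the elements $gaj$ with $g:W\to Y$. For indecomposable $Y\ne W$, each $g$ is a sum of maps factoring through $j$ or $e$, so $J(W,Y)=0$. No relation has codomain $W$, so $J(W,W)=K\,aj$ is one-dimensional.
\item As $\C_0(U,I)=0$ and $\End(U)=K$, the map $g\mapsto gw$ identifies $\C_0(A,Y)$ with $J(U,Y)$.
\item The space $J(I,A)$ is one-dimensional, spanned by $ea=wq$.
\item As $\C_0(C,I)=0=\C_0(C,U)$, we have $J(C,-)=0$.
\end{itemize}
Moreover, $\C_0(X,W)=0$ for every indecomposable $X\ne W$.

In the trivial extension $\C_0\ltimes J$, we therefore have $\End(W)=K\oplus K\,aj$. The element $aj$ annihilates all morphisms between $W$ and the other indecomposable objects. Every endomorphism of $W$ which factors through one of those objects lies in $K\,aj$.

Now let $\widetilde K$ be a commutative local ring with residue field $K$ and maximal ideal $t\widetilde K$, where $t\ne0$ and $t^2=0$. By the previous paragraph, we obtain an associative category if we replace $\End(W)$ by $\widetilde K$, identify $aj$ with $t$, and let $\widetilde K$ act on the other morphism groups through $K$. Call its additive closure $\C(\widetilde K)$. The use of a non-split ring $\widetilde K$ is suggested by the triangulated category of Muro, Schwede and Strickland \cite{MSS}.

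By Lemma \ref{lem:squarezero}, $\C(\widetilde K)$ is extriangulated. It has seven indecomposable objects, and $(j,q)$ and $(i,r)$ are conflations. In this category $\End(C)=K$, and the following spaces are one-dimensional over $K$:
\begin{equation}\label{eq:homs}
\Hom(W,A)=Ke,\qquad\Hom(U,A)=Kw,\qquad\Hom(U,P)=K\,iw.
\end{equation}

\begin{prop}\label{prop:split}
Suppose that $\widetilde K$ is an algebra of finite length over a commutative ring $R$. If $\C(\widetilde K)$ has an $R$-linear negative first extension, then there is an $R$-algebra homomorphism $K\to\widetilde K$.
\end{prop}

\begin{proof}
We write the actions of morphisms on $\E^{-1}$ as products. Let $(i,r)$ realize $\delta$, and put
\[
N=\E^{-1}(W,C)\big/\,r\,\E^{-1}(I,P)\,j.
\]
This is a $K$-$\widetilde K$-bimodule on which $R$ acts centrally. The two defining exact sequences give embeddings
\[
\frac{\E^{-1}(W,C)}{r\,\E^{-1}(W,P)}\hookrightarrow\Hom(W,A),\qquad \frac{\E^{-1}(W,P)}{\E^{-1}(I,P)\,j}\hookrightarrow\Hom(U,P).
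\]
They are $R$-linear by naturality. By \eqref{eq:homs}, the length of $N$ over $R$ is at most twice that of $K$, which is the length of $\widetilde K$.

Since $ie=0$, there is $\xi\in\E^{-1}(W,C)$ with $\delta^{-1}(\xi)=e$. We claim that $\xi t\ne0$ in $N$. Otherwise $\xi aj=r\zeta j$ for some $\zeta\in\E^{-1}(I,P)$. By exactness, $\xi a-r\zeta=\eta q$ for some $\eta\in\E^{-1}(U,C)$. The morphism $w'=\delta^{-1}(\eta):U\to A$ then satisfies
\[
iw'=0,\qquad w'q=\delta^{-1}(\xi a-r\zeta)=ea\ne0.
\]
By \eqref{eq:homs}, the first equality forces $w'=0$, contradicting the second.

So $c\mapsto\xi c$ is an injection $\widetilde K\to N$, and it is bijective by the bound on the length. The left action of $K$ now gives an $R$-algebra homomorphism $K\to\End_{\widetilde K}(N)=\widetilde K$.
\end{proof}

\begin{thm}\label{thm:perfect}
For a field $k$, the following conditions are equivalent.
\begin{enumerate}
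\item $k$ is perfect.
\item Every locally finite extriangulated $k$-category has, up to a $k$-linear equivalence, the same conflations as an extension-closed subcategory of an algebraic triangulated $k$-category.
\item Every extriangulated $k$-category of finite type has a $k$-linear negative first extension.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem \ref{thm:main}, and (b)$\Rightarrow$(c) is Remark \ref{rem:neg}.

Suppose that $k$ has characteristic $p$ and that $\alpha\in k$ is not a $p$-th power. Put $t=x^p-\alpha$ and $\widetilde K=k[x]/(t^2)$, so that $K=k[x]/(t)$. The $k$-category $\C(\widetilde K)$ is of finite type. A $k$-algebra homomorphism $K\to\widetilde K$ would give a $p$-th root of $\alpha$ in $\widetilde K$. It would have the form $x+ut$, but $(x+ut)^p=\alpha+t$. By Proposition \ref{prop:split}, condition (c) fails.
\end{proof}

\begin{example}
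Take $R=\mathbb Z$ and $\widetilde K=\mathbb Z/p^2$. Every negative first extension is $\mathbb Z$-linear, and there is no ring homomorphism $\mathbb F_p\to\mathbb Z/p^2$. So $\C(\mathbb Z/p^2)$ has finite morphism groups, seven indecomposable objects, and no negative first extension. In particular, Theorem \ref{thm:main} does not extend to categories over artinian rings, and the balanced negative extensions conjectured in \cite[Sect. 5.5]{GNP} do not exist in general.
\end{example}

\end{document}
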